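\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sn}[2]{\big\langle #1\big\rangle_{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform convexity and local approximation]{Uniform convexity and local polynomial approximation: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyt\"onen and Merikoski showed that a Banach space $Y$ can be renormed to have modulus of convexity of power type $q$ exactly when the $Y$-valued Sobolev space $W^{k,q}$ embeds into the local approximation space $A^k_{qq}$. We give a short and self-contained proof. The new norm is written down directly from the embedding, as an infimum over functions on the unit interval, so that martingales, the Poisson semigroup and Lusin cotype are not needed. The same elementary tools give their two theorems on vector-valued Besov spaces, with a smaller power of the dimension in the comparison with local approximation spaces.
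\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{modulus of convexity} of a nonzero Banach space $(Y,\|\cdot\|)$ is
\[
\delta(\epsilon):=\inf\big\{1-\tfrac12\|y_0+y_1\| :\ \|y_0\|,\|y_1\|\le1,\ \|y_0-y_1\|\ge\epsilon\big\},\qquad 0<\epsilon\le2 .
\]
It has \emph{power type} $q\in[2,\infty)$ if $\delta(\epsilon)\ge c\epsilon^q$ for some $c>0$. Since the work of Bates, Johnson, Lindenstrauss, Preiss and Schechtman \cite{BJLPS}, uniform convexity has been known to govern the affine approximation of $Y$-valued functions. Integral estimates in the style of Dorronsoro \cite{Dor} were obtained in \cite{HLN,HN}. Hyt\"onen and Merikoski \cite{HM} then proved that such estimates, of any order, characterize the spaces with an equivalent norm of power type $q$. Our purpose is to give a simpler proof of this result, Theorem \ref{main} below.

The proof in \cite{HM} first identifies the local approximation spaces with Besov spaces. Sufficiency of the geometric condition then comes from the Littlewood--Paley--Stein inequalities of Hyt\"onen and Naor \cite{HN}. Necessity takes a longer route. One reduces the dimension and the smoothness, and passes from the heat semigroup to the Poisson semigroup. A theorem of Mart\'inez, Torrea and Xu \cite{MTX} then gives Lusin cotype, a construction of Xu \cite{Xu} with lacunary Fourier series gives martingale cotype, and Pisier's theorem \cite{Pi} gives the norm. The Littlewood--Paley--Stein inequalities have since been extended to general semigroups \cite{Xu2,Xu3}. In the converse direction, Xu and Zhang \cite{XZ} recover martingale inequalities from semigroups built out of the given martingale. For the fixed Euclidean estimates considered here, we know of no earlier proof of necessity that avoids the chain just described.

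We replace this chain by one observation (Lemma \ref{glue}). Local approximation controls a scale invariant functional $\Phi$ of functions on $(0,1)$. If we fill one half of the interval with many small copies of $g_0$, and the other half with copies of $g_1$, then the small scales reproduce $\Phi(g_0)$ and $\Phi(g_1)$ exactly, while the large scales see the jump between the two mean values. This extra term makes
\[
y\mapsto\inf\Big\{\|g\|_q^q-\mathrm{const}\cdot\Phi(g):\ \int_0^1g=y\Big\}
\]
the $q$th power of a uniformly convex norm.

Several ideas are borrowed. The infimum is modelled on Pisier's renorming formula \cite{Pi}. Rapid oscillation is a standard device in the calculus of variations, and it plays the role of the lacunary frequencies in \cite{Xu}. For sufficiency we use Taylor polynomials of heat evolutes, as in \cite{HN}. We prove the required inequalities from \cite{HN} in a few lines by letting the convexity inequality telescope along the heat flow; compare \cite{Pi} for martingales and \cite{DP} for moduli of smoothness. Section \ref{AB} uses two classical tools of approximation theory, Bernstein's dyadic argument and averaged higher differences (cf.\ \cite{DL}).

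\subsection{Notations}
We write $L^p=L^p(\R^n;Y)$, with norm $\|\cdot\|_p$, and $\|f\|_{W^{k,p}}:=\sum_{|\alpha|\le k}\|\partial^\alpha f\|_p$. Further, $\partial_z:=z\cdot\nabla$, $D_hf:=f(\cdot+h)-f$, and $T_t:=e^{t\Delta}$ is the heat semigroup. The constant implied by $\lesssim$ depends only on the subscripts, and is absolute if there are none.

Let $p\in[1,\infty]$ and $q\in[1,\infty)$. For a nonnegative function of $t>0$ put
\[
\sn{\varphi(t)}{s}:=\Big(\int_0^\infty t^{-sq}\varphi(t)^q\,\frac{dt}t\Big)^{1/q},
\quad\text{so that}\quad \sn{\varphi(\lambda t)}{s}=\lambda^s\sn{\varphi(t)}{s}.
\]
We use this scaling, and Minkowski's inequality for $\langle\cdot\rangle_s$, without comment. For $f\in L^p$ and integers $N\ge0$, $M\ge1$, let
\begin{align*}
a_t^N(f)&:=\Big\|x\mapsto\inf_{\deg P\le N}\Big(\fint_{B(x,t)}\|f-P\|^p\Big)^{1/p}\Big\|_{L^p(\R^n)},\\
b_t^M(f)&:=\|t^{2M}\Delta^MT_{t^2}f\|_p,
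\end{align*}
where $P$ runs over $Y$-valued polynomials, with the usual change for $p=\infty$. Both are seminorms in $f$. The homogeneous local approximation and Besov norms of \cite{HM} are
\begin{align*}
[f]_{A^{sN}_{pq}}&:=\sn{a_t^N(f)}{s},\\
[f]_{B^{sM}_{pq}}&:=\Big(\int_0^\infty t^{(M-s/2)q}\|\Delta^MT_tf\|_p^q\,\frac{dt}t\Big)^{1/q}=2^{1/q}\sn{b_t^M(f)}{s}.
\end{align*}
For $s>0$, the spaces $A^{sN}_{pq}$ and $B^{sM}_{pq}$ consist of the $f\in L^p$ for which these are finite.

\subsection{Results}
The main theorem is \cite[Theorem 4]{HM}. It is proved in Section \ref{WA}.

\begin{theorem}\label{main}
Let $q\in[2,\infty)$, and let $n\ge1$ and $N\ge k\ge1$ be integers. A Banach space $Y$ has an equivalent norm with modulus of convexity of power type $q$ if and only if, for some $\fa<\infty$,
\begin{equation}\label{eqA}
[f]_{A^{kN}_{qq}}\le\fa\,\|f\|_{W^{k,q}}\qquad\text{for all }f\in W^{k,q}(\R^n;Y).
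\end{equation}
\end{theorem}

Our proof does not use the other two principal results, \cite[Theorems 2 and 3]{HM}. They need little extra work, and we prove them in Sections \ref{AB} and \ref{WB}.

\begin{theorem}\label{equal}
Let $Y$ be any Banach space, $s>0$, $p\in[1,\infty]$ and $q\in[1,\infty)$. For integers $M>s/2$ and $N>s-1$, and all $f\in L^p$,
\[
[f]_{A^{sN}_{pq}}\lesssim_{s,N,M}[f]_{B^{sM}_{pq}}\lesssim_{s,N,M}n^{s+M/2}\,[f]_{A^{sN}_{pq}}.
\]
In particular $A^{sN}_{pq}=B^{sM}_{pq}$.
\end{theorem}

The exponent of $n$ in \cite{HM} is $(N+M+s+1)/2$, which is larger because $N+1>s$. For the classical scalar theory see \cite{Tri}.

\begin{theorem}\label{besov}
Let $q\in[2,\infty)$, and let $n\ge1$, $k\ge0$ and $M>k/2$ be integers. A Banach space $Y$ has an equivalent norm with modulus of convexity of power type $q$ if and only if, for some $\fb<\infty$,
\begin{equation}\label{eqB}
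[f]_{B^{kM}_{qq}}\le\fb\,\|f\|_{W^{k,q}}\qquad\text{for all }f\in W^{k,q}(\R^n;Y).
\end{equation}
\end{theorem}

Theorem \ref{quant} and Corollary \ref{quant2} compare the best constants $\fb$ and $\fa$ with the martingale cotype constant, as in \cite[Section 4]{HM}. Two of the uniformity claims made there need a correction, which we explain in Remark \ref{correction}.

\section{Preliminaries}

We work with a homogeneous form of uniform convexity. For $q\in[2,\infty)$, let $\fc=\fc(q,Y)$ be the infimum of those $K>0$ for which there is a function $U$ on $Y$ with $0\le U(y)\le\|y\|^q$, with $U(\lambda y)=|\lambda|^qU(y)$ for all scalars $\lambda$, and with
\begin{equation}\label{U}
U\Big(\frac{y_0+y_1}2\Big)+K^{-q}\|y_0-y_1\|^q\le\frac{U(y_0)+U(y_1)}2,\qquad y_0,y_1\in Y.
\end{equation}
The next fact is standard (cf.\ \cite[Proposition 7]{BCL}). We include a proof for completeness.

\begin{lemma}\label{norm}
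For any such $U$, the function $U^{1/q}$ is an equivalent norm with modulus of convexity of power type $q$. Conversely, if $Y$ has such a norm, then $\fc<\infty$.
\end{lemma}

\begin{proof}
On each line $U$ is midpoint convex and locally bounded, hence convex. So $\|\cdot\|_*:=U^{1/q}$, the Minkowski functional of $\{U\le1\}$, is a seminorm. Taking $y_1=-y_0$ in \eqref{U} gives $2\|y\|/K\le\|y\|_*\le\|y\|$. By \eqref{U} again, the modulus of $\|\cdot\|_*$ is at least $(\epsilon/K)^q/q$.

Conversely, let $\|\cdot\|_*\le\|\cdot\|$ be an equivalent norm whose modulus $\delta$ has power type $q$, and let $U:=\|\cdot\|_*^q$. To check \eqref{U} we may assume $\|y_0\|_*=1$ and $\|y_1\|_*=1-2\eta\le1$. Put $\epsilon:=\|y_0-y_1\|_*$ and $y:=\frac12(y_0+y_1)$, so that $\|y\|_*\le1-\eta$. As $q\ge2$,
\[
\tfrac12\big(U(y_0)+U(y_1)\big)\ge\big((1-\eta)^2+\eta^2\big)^{q/2}\ge(1-\eta)^q+\eta^q .
\]
This suffices if $\eta\ge\epsilon/8$. Otherwise $(1-2\eta)y_0$ and $y_1$ have the same norm $1-2\eta\ge\frac12$ and are at distance at least $\epsilon/2$. Then $\|y\|_*\le1-\eta-\frac12\delta(\epsilon/2)$, whence $U(y)\le(1-\eta)^q-2^{-q}\delta(\epsilon/2)$.
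\end{proof}

Let $G$ be a random vector in $\R^n$ with independent centred Gaussian coordinates of variance $2$. Then $T_{t^2}g(x)=\E\,g(x+tG)$, and differentiating the heat kernel gives
\begin{equation}\label{gauss}
\begin{split}
t\,\partial_zT_{t^2}g(x)&=\E\big[\tfrac12(z\cdot G)\,g(x+tG)\big],\\
t^2\Delta T_{t^2}g(x)&=\E\big[\tfrac14(|G|^2-2n)\,g(x+tG)\big].
\end{split}
\end{equation}
The two weights have mean zero, and variances $|z|^2/2$ and $n/2$. Writing $T_{t^2}=(T_{t^2/j})^j$, we obtain
\begin{equation}\label{heat}
\|t^j\partial_z^jT_{t^2}g\|_p\lesssim_j|z|^j\|g\|_p,\qquad
\|t^{2j}\Delta^jT_{t^2}g\|_p\lesssim_jn^{j/2}\|g\|_p .
\end{equation}

\begin{lemma}\label{hardy}
For $s>0$, $M\ge1$ and $f\in L^p$ we have
\[
\sn{\|(I-T_{t^2})^Mf\|_p}{s}\lesssim_{s,M}\sn{b_t^M(f)}{s}.
\]
\end{lemma}

\begin{proof}
Apply $(T_{t^2}-I)^M=\int_{[0,t^2]^M}\Delta^MT_{u_1+\dots+u_M}\,du$ to $T_\epsilon f$, and let $\epsilon\to0$. Since $T_\epsilon$ is a contraction and $T_\epsilon g\to g$ a.e.\ for $g\in L^p$, Fatou's lemma gives
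\[
\|(I-T_{t^2})^Mf\|_p\le\int_0^{Mt^2}u^{M-1}\|\Delta^MT_uf\|_p\,du=2\int_0^{\sqrt M}b^M_{\lambda t}(f)\,\frac{d\lambda}\lambda .
\]
Now take $\langle\cdot\rangle_s$.
\end{proof}

The last lemma places local approximation between derivatives and differences.

\begin{lemma}\label{local}
Let $m:=N+1$.
\begin{enumerate}
\item[(i)] If $0\le j\le m$ and $f\in W^{j,p}$, with $f$ smooth in case $p=\infty$ and $j\ge1$, then
\[
a_t^N(f)\le t^j\Big(\fint_{B(0,1)}\|\partial_z^jf\|_p^p\,dz\Big)^{1/p}.
\]
\item[(ii)] If $f\in L^p$ and $t\ge2m\sqrt n\,|h|$, then $\|D_h^mf\|_p\le2^{m+1}a_t^N(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j=0$ take $P=0$. In particular $a_t^N$ is continuous on $L^p$, so for $j\ge1$ we may assume by mollification that $f$ is smooth. Its Taylor polynomial $P$ of degree $j-1$ at $x$ satisfies
\[
\|(f-P)(x+tz)\|\le t^j\int_0^1\|\partial_z^jf(x+rtz)\|\,dr .
\]
Take the $L^p$ norm in $(x,z)$.

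(ii) Let $B:=B(0,t)$ and $E:=B\cap(B-mh)$, so that $E+jh\subset B$ for $0\le j\le m$. The volumes $v_n$ of the unit balls satisfy
\[
\frac{v_n}{v_{n-1}}=\int_{-1}^1(1-r^2)^{(n-1)/2}dr\ge\frac2{\sqrt n}\Big(1-\frac1n\Big)^{(n-1)/2}\ge\frac1{\sqrt n}.
\]
Each line parallel to $h$ meets $B\setminus E$ in length at most $m|h|$, so $|B\setminus E|\le m|h|v_{n-1}t^{n-1}\le|B|/2$. If $\deg P\le N$, then $D_h^mP=0$, and therefore
\[
\Big(\fint_{x+E}\|D_h^mf\|^p\Big)^{1/p}\le2^{m+1}\Big(\fint_{x+B}\|f-P\|^p\Big)^{1/p}.
\]
Take the infimum over $P$ and then the $L^p$ norm in $x$. By Fubini's theorem the left side becomes $\|D_h^mf\|_p$.
\end{proof}

\section{Sobolev Spaces and Local Approximation Spaces}\label{WA}

In this section $p=q\in[2,\infty)$, $N\ge k\ge1$ and $m:=N+1$. By Lemma \ref{norm}, Theorem \ref{main} says that \eqref{eqA} is equivalent to $\fc<\infty$. The two implications are Propositions \ref{suff} and \ref{nec}. We begin with inequalities of Hyt\"onen and Naor \cite{HN}, in the form that we need.

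\begin{lemma}\label{LPS}
Suppose that $\fc<\infty$. For $g\in L^q$ and $z\in\R^n$,
\begin{equation}\label{LPS0}
\sn{\|t\,\partial_zT_{t^2}g\|_q}{0}\le\fc\,|z|\,\|g\|_q,\qquad
\sn{b_t^1(g)}{0}\le\sqrt{2n}\,\fc\,\|g\|_q .
\end{equation}
For $g\in W^{1,q}$,
\begin{equation}\label{LPS1}
\sn{b_t^1(g)}{1}\le\fc\sum_{i=1}^n\|\partial_ig\|_q .
\end{equation}
\end{lemma}

\begin{proof}
Let $U,K$ be as in \eqref{U}. If $Z$ is a bounded random vector in $Y$ and $Z'$ an independent copy, then Jensen's inequality, \eqref{U}, and Jensen's inequality again give
\begin{equation}\label{variance}
\E\|Z-\E Z\|^q\le\E\|Z-Z'\|^q\le K^q\big(\E U(Z)-U(\E Z)\big).
\end{equation}
Take $Z=Z_x:=T_{t^2}g(x+tG)$, whose mean is $T_{2t^2}g(x)$. Let $\xi$ be either weight in \eqref{gauss}, with variance $\sigma^2$. As $\E\xi=0$ and $q\ge2$, H\"older's inequality gives $\|\E[\xi Z]\|^q\le\sigma^q\E\|Z-\E Z\|^q$. Integrating in $x$, we get
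\[
\int_{\R^n}\|\E[\xi Z_x]\|^q\,dx\le(\sigma K)^q\big(\psi(t)-\psi(\sqrt2\,t)\big),\qquad\psi(t):=\int_{\R^n}U(T_{t^2}g).
\]
The right side telescopes: since $0\le\psi\le\|g\|_q^q$,
\[
\int_\epsilon^R\big(\psi(t)-\psi(\sqrt2\,t)\big)\frac{dt}t\le\int_\epsilon^{\sqrt2\epsilon}\psi(t)\frac{dt}t\le\|g\|_q^q .
\]
By \eqref{gauss}, $\E[\xi Z_x]$ is $t\,\partial_zT_{2t^2}g(x)$ or $t^2\Delta T_{2t^2}g(x)$, so replacing $t$ by $t/\sqrt2$ gives \eqref{LPS0}. For \eqref{LPS1}, apply the first inequality to each term of $\Delta T_{t^2}g=\sum_i\partial_iT_{t^2}\partial_ig$.
\end{proof}

\begin{prop}\label{suff}
If $\fc<\infty$, then $[f]_{A^{kN}_{qq}}\lesssim_k\fc\sum_{|\alpha|=k}\|\partial^\alpha f\|_q$ for all $f\in W^{k,q}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{local}(i) to $T_{t^2}f$ with $j=k+1$, and to $f-T_{t^2}f$ with $j=k-1$. By Fubini's theorem,
\begin{align*}
[f]_{A^{kN}_{qq}}\le{}&\Big(\fint_{B(0,1)}\sn{\|t\,\partial_zT_{t^2}\partial_z^kf\|_q}{0}^q\,dz\Big)^{1/q}\\
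&+\Big(\fint_{B(0,1)}\sn{\|(I-T_{t^2})\partial_z^{k-1}f\|_q}{1}^q\,dz\Big)^{1/q}.
\end{align*}
By \eqref{LPS0}, the first bracket is at most $\fc\|\partial_z^kf\|_q$. By Lemma \ref{hardy} and \eqref{LPS1}, the second is $\lesssim\fc\sum_i\|\partial_i\partial_z^{k-1}f\|_q$. For $|z|\le1$, both bounds are $\lesssim_k\fc\sum_{|\alpha|=k}\|\partial^\alpha f\|_q$.
\end{proof}

We turn to the converse. For $g\in L^q(0,1;Y)$, extended by zero, define
\[
F_g(x):=\int_0^x\frac{(x-u)^{k-1}}{(k-1)!}\,g(u)\,du,\qquad
\Phi(g):=\iint\limits_{0<x<x+mt<1}\Big\|\frac{D_t^mF_g(x)}{t^k}\Big\|^q\,dx\,\frac{dt}t .
\]
Thus $F_g^{(k)}=g$. Note that $D_t^m$ annihilates polynomials of degree at most $k$.

\begin{lemma}\label{glue}
Let $g_0,g_1\in L^q(0,1;Y)$ have integrals $y_0,y_1$. Divide $(0,1)$ into $2l$ equal cells. Let $h_l$ be a compressed copy of $g_0$ on each of the first $l$ cells, and of $g_1$ on each of the others; that is, $h_l(x)=g_i(2lx\bmod1)$ for $i<2x<i+1$. Then
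\[
\liminf_{l\to\infty}\Phi(h_l)\ge\frac{\Phi(g_0)+\Phi(g_1)}2+\kappa^q\|y_0-y_1\|^q,\qquad\kappa:=\frac1{2^{k+2}\,k!\,m}.
\]
\end{lemma}

\begin{proof}
Put $r:=1/(2l)$. On a cell $(x_0,x_0+r)$ that carries $g_i$, the function $F_{h_l}(x)$ differs from $r^kF_{g_i}((x-x_0)/r)$ by a polynomial of degree less than $k$. By a change of variables, the pairs $(x,t)$ with $[x,x+mt]$ inside this cell contribute exactly $r\Phi(g_i)$ to $\Phi(h_l)$. All cells together contribute $\frac12(\Phi(g_0)+\Phi(g_1))$, and only pairs with $t<r$ have been used.

Let $h$ equal $y_0$ on $(0,\frac12)$ and $y_1$ on $(\frac12,1)$. Since $h_l-h$ has integral zero on every cell, its primitive is uniformly $O(r)$. Hence $F_{h_l}\to F_h$ uniformly on $[0,1]$. By Fatou's lemma, the contribution of the pairs with $t>r$ has lower limit at least $\Phi(h)$.

Finally, $k!\,F_h(x)=x^ky_0+(x-\frac12)_+^k(y_1-y_0)$ on $[0,1]$. If $t<1/(2m)$ and $x+Nt<\frac12<x+(N+\frac12)t$, then only the last node of $D_t^m$ lies to the right of $\frac12$, so
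\[
k!\,\|D_t^mF_h(x)\|=(x+mt-\tfrac12)^k\|y_0-y_1\|\ge(t/2)^k\|y_0-y_1\|.
\]
These pairs have measure $1/(4m)$ for $dx\,dt/t$. Thus $\Phi(h)\ge\kappa^q\|y_0-y_1\|^q$.
\end{proof}

\begin{prop}\label{nec}
If \eqref{eqA} holds, then $\fc\lesssim_{k,N,n}\fa$.
\end{prop}

\begin{proof}
Fix $\theta\in C_c^\infty(\R^n)$ with $\theta=1$ on $[0,1]^n$. For $g\in L^q(0,1;Y)$ let $f(x):=\theta(x)F_g(x_1)$, so that $\|f\|_{W^{k,q}}\lesssim_{k,n}\|g\|_q$. On the unit cube $f(x)=F_g(x_1)$, so Lemma \ref{local}(ii) gives
\begin{equation}\label{PhiA}
\Phi(g)^{1/q}\le\sn{\|D_{te_1}^mf\|_q}{k}\lesssim_{k,N,n}[f]_{A^{kN}_{qq}} .
\end{equation}
Hence $\Phi(g)\le L^q\|g\|_q^q$ for all $g$, where $L\lesssim_{k,N,n}\fa$. Define
\[
U(y):=\inf\Big\{\|g\|_q^q-L^{-q}\Phi(g):\ g\in L^q(0,1;Y),\ \int_0^1g=y\Big\}.
\]
Then $U\ge0$ and $U(\lambda y)=|\lambda|^qU(y)$, and constant functions show that $U(y)\le\|y\|^q$. In Lemma \ref{glue} we have $\int h_l=\frac12(y_0+y_1)$ and $\|h_l\|_q^q=\frac12(\|g_0\|_q^q+\|g_1\|_q^q)$. Testing with $h_l$ and letting $l\to\infty$, we find
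\[
U\Big(\frac{y_0+y_1}2\Big)\le\frac12\sum_{i=0}^1\big(\|g_i\|_q^q-L^{-q}\Phi(g_i)\big)-\Big(\frac\kappa L\Big)^q\|y_0-y_1\|^q .
\]
The infimum over $g_0$ and $g_1$ gives \eqref{U} with $K=L/\kappa$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
For $k=N=1$ it is enough to assume that
\[
[f]_{A^{11}_{qq}}\le C\,|\operatorname{supp}f|^{1/q}\,\|f\|_{\mathrm{Lip}}
\]
for compactly supported Lipschitz functions. This answers the question from \cite{HN} that is recalled in \cite[Remark 3]{HM}. Indeed, \eqref{PhiA} now gives $\Phi(g)\le L^q$ whenever $\|g\|_\infty\le1$, for some $L$. For $\|y\|\le1$, let $V(y)\in[0,1]$ be the supremum of $L^{-q}\Phi(g)$ over such $g$ with integral $y$. It is invariant under unimodular scalars, and concave by Lemma \ref{glue} and boundedness. So $W(y):=\|y\|+V(0)-V(y)$ is convex, $\|y\|\le W(y)\le2\|y\|$, and $\{W\le\frac12\}$ is the unit ball of an equivalent norm $\|\cdot\|_*$. Let $y_0,y_1$ lie in this ball, let $y$ be their midpoint, and put $\eta:=\frac12(\kappa/L)^q\|y_0-y_1\|^q$. Lemma \ref{glue} gives $0\le W(y)\le\frac12-2\eta$, whence
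\[
W((1+\eta)y)\le(1-\eta)W(y)+\eta W(2y)\le\tfrac12 .
\]
Thus $\|y\|_*\le1-\eta/2$, and the modulus of $\|\cdot\|_*$ has power type $q$.
\end{remark}

\section{Local Approximation Norms and Besov Norms}\label{AB}

Here $Y$ is arbitrary, $p\in[1,\infty]$ and $q\in[1,\infty)$. Both inequalities of Theorem \ref{equal} come from the following version of Bernstein's argument.

\begin{lemma}\label{bernstein}
Let $r>s>0$, and let $(\rho_t)_{t>0}$ be a measurable family of seminorms on $L^p$ such that
\[
\rho_t(g)\le C\|g\|_p\quad\text{and}\quad\rho_t(T_{u^2}g)\le C(t/u)^r\|g\|_p\quad\text{for }u\ge t.
\]
If $Q$ is a real polynomial with $Q(0)=1$, then for all $f\in L^p$,
\[
\sn{\rho_t(f)}{s}\lesssim_{Q,r,s}C\,\sn{\|Q(T_{t^2})f\|_p}{s}.
\]
\end{lemma}

\begin{proof}
Put $e(u):=\|Q(T_{u^2})f\|_p$. Fix $t$ and let $S_j:=I-Q(T_{4^jt^2})$. Since $1-Q(w)$ is divisible by $w$, we have $\rho_t(S_jg)\lesssim_QC2^{-jr}\|g\|_p$. In particular $\rho_t(S_jf)\to0$. The operators commute, so
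\[
S_jf-S_{j+1}f=S_j(f-S_{j+1}f)-S_{j+1}(f-S_jf).
\]
As $\|f-S_jf\|_p=e(2^jt)$, it follows that
\[
\rho_t(f)\le\rho_t(f-S_0f)+\sum_{j\ge0}\rho_t(S_jf-S_{j+1}f)\lesssim_QC\sum_{j\ge0}2^{-jr}e(2^jt).
\]
Take $\langle\cdot\rangle_s$ and sum the series $\sum_j2^{-j(r-s)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}]
Let $m:=N+1>s$. By Lemma \ref{local}(i) and \eqref{heat}, Lemma \ref{bernstein} applies to $\rho_t=a_t^N$ with $r=m$ and $C\lesssim_N1$. With $Q(w)=(1-w)^M$, Lemma \ref{hardy} then gives the first inequality.

By \eqref{heat}, Lemma \ref{bernstein} also applies to $\rho_t=b_t^M$ with $r=2M>s$ and $C\lesssim_Mn^{M/2}$. This time let $Q(w)=\sum_{j=0}^m(-1)^j\binom mjw^{j^2}$, so that
\[
Q(T_{t^2})f=\sum_{j=0}^m(-1)^j\binom mj\E f(\cdot+jtG)=(-1)^m\,\E\,D_{tG}^mf .
\]
By Lemma \ref{local}(ii), $\|Q(T_{t^2})f\|_p\le2^{m+1}\E\,a^N_{\Lambda t}(f)$, where $\Lambda:=2m\sqrt n\,|G|$. Since $\E|G|^s\lesssim_sn^{s/2}$,
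\[
\sn{\|Q(T_{t^2})f\|_p}{s}\le2^{m+1}\,\E[\Lambda^s]\,[f]_{A^{sN}_{pq}}\lesssim_{s,N}n^s[f]_{A^{sN}_{pq}},
\]
and the second inequality follows.
\end{proof}

\section{Sobolev Spaces, Besov Spaces and Martingale Cotype}\label{WB}

Again let $p=q\in[2,\infty)$. Directly from the definition, for $f\in W^{2,q}$,
\begin{equation}\label{shift}
[f]_{B^{k+2,M+1}_{qq}}=[\Delta f]_{B^{kM}_{qq}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{besov}]
Assume \eqref{eqB}. If $k\ge1$, Theorems \ref{equal} and \ref{main} provide the norm. If $k=0$, then \eqref{shift} gives \eqref{eqB} with $(2,M+1)$ in place of $(0,M)$, and the same applies.

Conversely, let $\fc<\infty$ and $l:=\lfloor k/2\rfloor$. Use \eqref{shift} $l$ times, and then \eqref{LPS0} if $k$ is even or \eqref{LPS1} if $k$ is odd. The coefficients of $\Delta^l$ are at most $l!$, so
\begin{equation}\label{upper}
[f]_{B^{k,l+1}_{qq}}=[\Delta^lf]_{B^{k-2l,1}_{qq}}\lesssim l!\,\sqrt n\,\fc\,\|f\|_{W^{k,q}} .
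\end{equation}
Larger $M$ follow, because $b_t^M(f)\lesssim_{M,n}b^{l+1}_{t/\sqrt2}(f)$ by \eqref{heat}.
\end{proof}

Martingales enter only when we express the constants in the terms of \cite{HM}. The \emph{martingale cotype constant} $\fm=\fm(q,Y)$ is the least constant such that
\[
\sum_{j<J}\E\|Z_{j+1}-Z_j\|^q\le\fm^q\,\E\|Z_J\|^q
\]
for all finite $Y$-valued $L^q$ martingales $(Z_j)_{j=0}^J$. The next lemma and its proof are essentially due to Pisier \cite{Pi}.

\begin{lemma}\label{pisier}
We have $\fm\le\fc\le2\fm$.
\end{lemma}

\begin{proof}
Applied to conditional distributions, \eqref{variance} gives
\[
\E\|Z_{j+1}-Z_j\|^q\le K^q\big(\E U(Z_{j+1})-\E U(Z_j)\big),
\]
and summation gives $\fm\le\fc$. If $\fm<\infty$, let $U(y)$ be the infimum of $\E\|Z_J\|^q-\fm^{-q}\sum_{j<J}\E\|Z_{j+1}-Z_j\|^q$ over finite martingales with $Z_0=y$. It is $q$-homogeneous, and $0\le U(y)\le\|y\|^q$. Start at $\frac12(y_0+y_1)$, jump to $y_0$ or $y_1$ with equal probability, and continue almost optimally. This proves \eqref{U} with $K=2\fm$.
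\end{proof}

Let $\fb(k,n)$ be the best constant in \eqref{eqB} for $M=\lfloor k/2\rfloor+1$, and let $\fa(k,N,n)$ be the best constant in \eqref{eqA}.

\begin{theorem}\label{quant}
For all $k\ge0$, $n\ge1$, $q\in[2,\infty)$ and $Y$, with absolute implied constants,
\[
\fm\lesssim\fb(k,1)\le\fb(k,n)\lesssim\lfloor k/2\rfloor!\,\sqrt n\,\fm .
\]
\end{theorem}

\begin{proof}
The last inequality follows from \eqref{upper} and Lemma \ref{pisier}. For the other two we use tensor products and dilations, as in \cite{HM}.

(i) Let $n\ge2$ and $f\in W^{k,q}(\R;Y)$. Take $\theta\in C_c^\infty(\R^{n-1})$ with $\|\theta\|_q=1$, and put $\theta_\epsilon:=\epsilon^{(n-1)/q}\theta(\epsilon\,\cdot)$. As $\epsilon\to0$, all derivatives of $\theta_\epsilon$ of positive order tend to zero in $L^q$, while $\|T_t\theta_\epsilon\|_q=\|T_{\epsilon^2t}\theta\|_q\to1$. Hence $\|f\otimes\theta_\epsilon\|_{W^{k,q}}\to\|f\|_{W^{k,q}}$, and $b_t^M(f\otimes\theta_\epsilon)\to b_t^M(f)$ for each $t$. Fatou's lemma gives $\fb(k,1)\le\fb(k,n)$.

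(ii) Let $n=1$. For $k=1,2$ the first inequality follows from Lemma \ref{pisier}, Proposition \ref{nec} and Theorem \ref{equal}, with $N=k$. So it suffices to show that $\fb(k+2,1)=\fb(k,1)$. The inequality $\le$ is clear from \eqref{shift}. Conversely, apply \eqref{eqB} of order $k+2$ to $f(\lambda\,\cdot)$ and let $\lambda\to\infty$. The lower order terms disappear, leaving
\[
[f'']_{B^{kM}_{qq}}\le\fb(k+2,1)\,\|f^{(k+2)}\|_q\le\fb(k+2,1)\,\|f''\|_{W^{k,q}} .
\]
Given $g\in W^{k,q}$, take $f=-\int_{1/R}^RT_ug\,du$. Then $f''=T_{1/R}g-T_Rg\to g$ in $W^{k,q}$ as $R\to\infty$, and Fatou's lemma gives $\fb(k,1)\le\fb(k+2,1)$.
\end{proof}

Combining this with Theorem \ref{equal}, and Proposition \ref{suff} with Lemma \ref{pisier}, we obtain the corresponding bounds for local approximation. The upper bound is free of the factor $\sqrt n$ in \cite[Corollary 15]{HM}.

\begin{cor}\label{quant2}
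For $N\ge k\ge1$ and $M=\lfloor k/2\rfloor+1$,
\[
n^{-k-M/2}\,\fm\lesssim_{k,N}\fa(k,N,n)\lesssim_k\fm .
\]
\end{cor}

\begin{remark}\label{correction}
In \cite[Theorem 14 and Corollary 15]{HM}, the upper bound for $\fb$ is stated uniformly in $k$, and the lower bound for $\fa$ uniformly in $n$, up to an additive constant. Neither uniformity can hold.

For the first, let $Y=\C$, $q=n=2$, and let $k$ be even. Then $\fm=1$, and $[f]_{B^{kM}_{22}}=\frac12\|\Delta^{k/2}f\|_2$ by Plancherel's theorem. Testing with $e^{i\lambda(x_1+x_2)}\theta(x)$, where $\theta\in C_c^\infty$ and $\lambda\to\infty$, gives $\fb(k,2)\ge2^{k/2-1}/(k+1)$.

For the second, let $k=N=1$ and $q=2$. Following \cite{HN}, use $T_{\gamma^2t^2}$ in place of $T_{t^2}$ in the proof of Proposition \ref{suff}. Since $\fint_{B(0,1)}z_i^2\,dz\le1/n$, this gives $\fa(1,1,n)\lesssim(\gamma^{-1}n^{-1/2}+\gamma)\fm$. With $\gamma=n^{-1/4}$ the bound tends to zero as $n\to\infty$, whereas $\fm$ can be finite and arbitrarily large.
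\end{remark}

\end{document}
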